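\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\OQq}{\overline{\mathbb{Q}}}
\newcommand{\kv}{{\bf k}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\jv}{{\bf j}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\kdots}{,\ldots ,}
\newcommand{\Deg}{\overline{{\rm deg}}\,}

\title[Effectivity over finitely generated domains]
{The limits of effectivity for Diophantine equations over finitely generated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

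\begin{document}

\begin{abstract}
Let $A\supset\Zz$ be a finitely generated domain. Evertse and Gy\H{o}ry \cite[2013]{EG13} solved unit equations in two unknowns over $A$ by reducing them to number fields and function fields. We ask whether effective results over number fields can always be carried over to $A$.

For equations $f(x,y)=0$ over an integrally closed $A$ they can. We show that solvability is decidable for curves of genus at most $1$, and for all curves as soon as Siegel's theorem is effective over number fields. The latter follows from results announced in December 2026.

Beyond this case the answer is no, unconditionally. There is a domain $A$ over which the solvability of $x^2-4y=c$ is undecidable. Further, over every $A$ containing a transcendental element, norm form equations are undecidable, even within a family in which each equation has only finitely many solutions. Consequently, full norm form equations over $A$ are decidable if and only if $A$ is algebraic over $\Zz$.
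\end{abstract}

\maketitle

\section{Introduction}\label{1}

Throughout, $A\supset\Zz$ is a commutative domain that is finitely generated as a ring, and $K$ is its quotient field. We study the equations
\begin{equation}\label{1.1}
f(x,y)=0\ \ \mbox{in } x,y\in A,
\end{equation}
where $f\in A[X,Y]$, and the \emph{norm form equations}
\begin{equation}\label{1.2}
N_{L/K}(\alpha_1x_1+\cdots +\alpha_nx_n)=c\ \ \mbox{in } x_1\kdots x_n\in A,
\end{equation}
where $L$ is a finite extension field of $K$, the elements $\alpha_1\kdots\alpha_n\in L$ are linearly independent over $K$, and $c\in K^*$. Equation \eqref{1.2} is called \emph{full} if $n=[L:K]$.

If $f$ is absolutely irreducible, its genus and its points at infinity are understood to be those of the smooth projective model of $f=0$ over $\overline{K}$. We call such an $f$ \emph{hyperbolic} if it has positive genus or at least three points at infinity.

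For hyperbolic $f$, the finiteness of the set of solutions of \eqref{1.1} goes back to Siegel \cite[1929]{Sie29} for rings of algebraic integers, and to Lang \cite[1960]{Lang60} for arbitrary $A$. Over number fields, Baker's method gives effective results in genus $0$ and $1$; see Baker and Coates \cite[1970]{BC70}, Gy\H{o}ry \cite[1979]{Gy79}, and Kotov and Trelina \cite[1979]{KT79}. For the remaining curves of genus $0$, see Alvanos and Poulakis \cite[2011]{AP11}. Full norm form equations over number fields are solved by the classical theory of units, and Schmidt \cite[1972]{Sch72} described the solutions of general norm form equations over $\Zz$.

Gy\H{o}ry \cite[1983]{Gy83} obtained effective results over certain domains with transcendental elements by means of specializations. Evertse and Gy\H{o}ry \cite[2013]{EG13} made this method work for every $A$ in the case of the unit equation $a\ve +b\eta =c$. It has since been applied to Thue and superelliptic equations \cite[2014]{BEG14}, to unit points on curves \cite[2015]{Ber15}, to discriminant equations \cite[2016]{EG16}, and to further classes, including certain norm form equations; see the book \cite[2022]{EG22}. Each time, the starting point was an effective theorem over number fields.

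Such theorems used to be scarce. In December 2026, however, proofs of an effective form of Vojta's conjecture over number fields were announced by OpenAI \cite[2026]{OAI26} and by Alp\"oge; see the account in \cite[2026, Section 1]{Mel26}. This brings forward the general question behind the work just quoted: does effectivity over number fields imply effectivity over all finitely generated domains? We show that it does for equations in two unknowns over integrally closed domains, and that neither of these two restrictions can be removed.

As in \cite{EG13}, the domain $A=\Zz [z_1\kdots z_r]$ is \emph{given} by generators of the ideal of relations among $z_1\kdots z_r$. Elements of $A$ and $K$ are given by polynomials, resp.\ pairs of polynomials, which represent them. The \emph{size} of a polynomial is the maximum of $1$, its degree and its logarithmic height. For $0\leq g\leq\infty$, consider the following statement about number fields.
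\begin{itemize}
\item[S$(g)$:] There is an algorithm which, given a ring $O_S$ of $S$-integers in a number field and a hyperbolic $f\in O_S[X,Y]$ of genus at most $g$, lists the zeros of $f$ in $O_S^2$.
\end{itemize}
By the results quoted above, S$(1)$ is true. Surroca \cite[2007]{Sur07} deduced S$(\infty )$ from the effective $abc$-conjecture over number fields, which is part of the announced results. We have not checked those announcements, and keep S$(g)$ as an explicit hypothesis for $g\geq 2$. It enters only in the first two theorems.

\begin{theorem}\label{th:1.1}
Assume {\rm S}$(g)$. There is an algorithm which, given $A$ and a hyperbolic $f\in A[X,Y]$ of genus at most $g$, lists the solutions of \eqref{1.1}.
\end{theorem}

\begin{theorem}\label{th:1.2}
Assume {\rm S}$(g)$. There is an algorithm which, given an integrally closed $A$ and a non-zero $f\in A[X,Y]$ whose absolutely irreducible factors have genus at most $g$, decides whether \eqref{1.1} is solvable.
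\end{theorem}

So the theorem of Baker and Coates holds over all finitely generated domains, and over the integrally closed ones all equations \eqref{1.1} of degree at most $3$ are decidable. Under S$(\infty )$, Hilbert's tenth problem in two unknowns has a positive solution over all integrally closed $A$. We obtain algorithms only, and not explicit bounds like those of \cite{EG13}.

The remaining results are unconditional. The first shows that Theorem \ref{th:1.2} fails for general $A$, already in degree $2$.

\begin{theorem}\label{th:1.3}
There is a finitely generated subring $A$ of the polynomial ring $\Zz [s,t]$ such that no algorithm decides, for given $c\in A$, whether
\[
x^2-4y=c\ \ \mbox{in } x,y\in A
\]
is solvable.
\end{theorem}

In other words, one cannot decide whether there is a monic quadratic polynomial over this domain with a given discriminant. So the effective theory of discriminant equations cannot be extended to all finitely generated domains.

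With more unknowns, the passage from number fields fails for \emph{every} domain with a transcendental element, for instance for $\Zz [t]$. It fails even for equations with only finitely many solutions.

\begin{theorem}\label{th:1.4}
Suppose that $A$ is not algebraic over $\Zz$, and let $\EE$ be a recursively enumerable set of non-negative integers. Then there are an extension field $L$ of $K$ of some finite degree $n$, and polynomials $\alpha_1\kdots\alpha_n\in L[W]$, such that for every integer $k\geq 0$ the following holds.
\\[0.1cm]
(i) The elements $\alpha_1(k)\kdots\alpha_n(k)$ form a $K$-basis of $L$, and the norm form
\[
F_k:=N_{L/K}\big(\alpha_1(k)X_1+\cdots +\alpha_n(k)X_n\big)
\]
has its coefficients in $A$.
\\[0.1cm]
(ii) The equation $F_k(\xv )=1$ has only finitely many solutions $\xv\in A^n$.
\\[0.1cm]
(iii) This equation has a solution if and only if $k\in\EE$.
\end{theorem}

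\begin{corollary}\label{co:1.5}
The solvability of full norm form equations over $A$ is decidable if and only if $A$ is algebraic over $\Zz$. If $A$ is not algebraic, then even for those full norm form equations which have only finitely many solutions, there is no bound, computable from the equation, for the sizes of the smallest representatives of the solutions.
\end{corollary}

\begin{proof}
If $A$ is not algebraic, apply Theorem \ref{th:1.4} with a set $\EE$ that is not recursive. A computable bound for the sizes would allow us to decide by a finite search whether $k\in\EE$.

If $A$ is algebraic, the argument is classical. The integral closure $O$ of $A$ in $L$ is a ring of $S$-integers. After scaling, the module $M=\sum_iA\alpha_i$ satisfies $NO\subseteq M\subseteq O$ for a computable positive integer $N$. The elements of $O$ of norm $c$ form finitely many computable cosets of the group of units of norm $1$, and generators of this group can be computed. It remains to compare the images of these cosets and of $M$ in the finite ring $O/NO$.
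\end{proof}

Finally, we return to the unit equation itself. The effective result of \cite{EG13} does not extend to congruences, and hence not to rings with nilpotent elements.

\begin{theorem}\label{th:1.6}
There are a non-zero $h\in\Zz [s]$ and an integer $N>0$ such that, with $A=\Zz [s,h^{-1}]$, no algorithm decides for given $c\in A$ whether
\[
\ve +\eta\equiv c\pmod{s^NA}\ \ \mbox{in } \ve ,\eta\in A^*
\]
is solvable. Consequently, over the finitely generated ring $R=A[Z]/(Z^2,s^NZ)$ the solvability of $a\ve +b\eta =c$ in $\ve ,\eta\in R^*$ is undecidable.
\end{theorem}

We outline the proofs. Theorem \ref{th:1.1} follows the plan of \cite{Gy83}, \cite{EG13}: function fields bound the degrees of the solutions, and specializations then determine them. For Theorem \ref{th:1.2} we also have to treat curves of genus $0$ with one or two points at infinity. Over an integrally closed domain, integrality on such a curve amounts to congruences at finitely many valuations. These define cosets in an additive or multiplicative group, and cosets can be intersected effectively.

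The negative results come from additive conditions on products, which do not define cosets. The Taylor coefficients of $\prod_ih_i^{y_i}$ are polynomials in the exponents $y_i$, and for suitable $h_i\in\Zz [X]$ they span all polynomials up to a prescribed degree. So one linear congruence imposed on a unit can express an arbitrary Diophantine equation. For Theorem \ref{th:1.4} we construct a finite extension of $A$ whose units of norm $1$ are, up to finite index, such products. Reading an exponent from a unit modulo a polynomial is an idea of Denef \cite[1978]{Den78}. Dong \cite[2025]{Dong25} used second order congruences to prove the undecidability of systems of linear equations over $\Zz [X,X^{-1}]$ in which some unknowns are powers of $X$. The finiteness in part (ii) rests on a theorem of Matiyasevich \cite[1974]{Mat74}.

\section{Effective algebra over finitely generated domains}\label{2}

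We use the following standard algorithms freely.
\\[0.1cm]
(a) One can decide whether a system of linear equations over $A$ is solvable, and hence whether an element of $K$ lies in $A$; see Aschenbrenner \cite{Asc04}.
\\[0.1cm]
(b) Over a finitely generated field of any characteristic one can factor polynomials and find the rational points of a finite scheme; see Seidenberg \cite{Sei74}.
\\[0.1cm]
(c) In a domain finitely generated over $\Zz$, $\Qq$ or $\Ff_p$ one can compute primary decompositions \cite{GTZ88}, and the integral closure in a finite extension of the quotient field; see \cite{dJ98} and \cite[Section 10.7]{EG17}.
\\[0.1cm]
(d) In characteristic $0$ one can compute smooth projective models of curves and surfaces, their numerical invariants, and the Riemann--Roch spaces of divisors on them. After a finite extension of the ground field, one can write down the Jacobian of a curve, its group law and the map from the curve; see, e.g., \cite{And02}.
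\\[0.1cm]
\indent
Suppose that $A$ is integrally closed. Denote by $M_A$ the set of normalized discrete valuations of $K$ attached to the prime ideals of $A$ of height one, and by $O_v$ the valuation ring of $v\in M_A$. Then
\begin{equation}\label{2.1}
A=\bigcap_{v\in M_A}O_v .
\end{equation}
By (c), for $\alpha\in K^*$ we can find the finitely many $v$ with $v(\alpha )\not= 0$. For each $v$ we can compute its values, a uniformizer, the residue field, and generators of the ideals $\{\alpha\in A:\, v(\alpha )\geq l\}$. The residue field is finitely generated, possibly of positive characteristic.

\begin{lemma}\label{le:2.1}
Let $G$ be the additive or the multiplicative group of a given finitely generated field $F$. For given $\xi_1\kdots\xi_m\in G$, one can compute a basis of the lattice of relations among $\xi_1\kdots\xi_m$.
\end{lemma}

\begin{proof}
Write $F$ as a finite extension of $F_0(z_1\kdots z_q)$, where $F_0$ is the prime field and the $z_i$ are algebraically independent. In the additive case, expand the $\xi_i$ in a basis of this extension, clear denominators and compare coefficients. This gives a system of linear equations over $F_0$.

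In the multiplicative case, compute the divisors of the $\xi_i$ on the normalization of $\Pp^q_{F_0}$ in $F$, and a basis of the relations among these divisors. The corresponding power products are algebraic over $F_0$. So we are reduced to a finite field, where the problem is finite, or to a number field, where it is solved by Masser \cite{Mas88}.
\end{proof}

\begin{lemma}\label{le:2.2}
Let $C$ be a smooth, projective, geometrically irreducible curve over a finitely generated field $\kv$ of characteristic $0$, and $S$ a finite set of closed points of $C$. One can compute a basis of the group $\Lambda_0$ of principal divisors supported on $S$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of divisors of degree $0$ supported on $S$. By (d) we can test whether an element of $\Lambda$ lies in $\Lambda_0$, and construct the Jacobian $J$ over a finite extension $\kv'$ of $\kv$.

Run through all pairs $(\Lambda_1,p)$, where $\Lambda_1$ is a subgroup of $\Lambda_0$ given by generators and $p$ is a prime. Put $\Lambda_2:=\Lambda\cap\Qq\Lambda_1$, and let $P_1\kdots P_m\in J(\kv')$ be the classes of a basis of a complement of $\Lambda_2$ in $\Lambda$. Stop if both of the following hold:
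\begin{itemize}
\item $J(\kv')$ has no point of order $p$;
\item no sum $\sum_ie_iP_i$ with $0\leq e_i<p$, not all $e_i$ zero, lies in $pJ(\kv')$.
\end{itemize}
These conditions can be tested by (b), since multiplication by $p$ has finite fibres.

The search terminates. Indeed, for $\Lambda_1=\Lambda_0$ the points $P_i$ are linearly independent. As $J(\kv')$ is finitely generated by the Mordell--Weil--N\'eron theorem, every large $p$ then passes the test.

Conversely, when the test is passed, the $P_i$ are linearly independent. For by the first condition a non-trivial relation could be divided by $p$ until it became non-trivial modulo $p$, and this contradicts the second. Hence $\Lambda_1\subseteq\Lambda_0\subseteq\Lambda_2$. We find $\Lambda_0$ by testing representatives of the finite group $\Lambda_2/\Lambda_1$.
\end{proof}

\begin{lemma}\label{le:2.3}
Given $A$, one can compute finitely many elements of $K^*$ which generate a group containing $A^*$.
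\end{lemma}

\begin{proof}
We use induction on the transcendence degree $q$ of $K$. If $q=0$, then $A^*$ lies in a computable group of $S$-units.

Let $q\geq 1$, let $z_1\kdots z_q$ be a transcendence basis, and let $\kv$ be the algebraic closure of $\Qq (z_1\kdots z_{q-1})$ in $K$. Then $K=\kv (C)$ for a curve $C$ as in Lemma \ref{le:2.2}. Let $S$ be the set of poles of the generators of $A$. Compute functions $u_1\kdots u_m$ whose divisors form a basis of $\Lambda_0$. Every element of $A^*$ has the form $cu_1^{e_1}\cdots u_m^{e_m}$, where $c\in\kv^*$ is a unit of $B:=A[u_1^{\pm 1}\kdots u_m^{\pm 1}]$.

Choose a closed point $Q\not\in S$ of $C$, and evaluate the generators of $B$ at $Q$. Compute an integrally closed, finitely generated domain $B_0$ with quotient field $\kv$ that contains the coefficients of the monic minimal polynomials of these values over $\kv$. Evaluation at $Q$ is the identity on $\kv$, so $c$ and $c^{-1}$ are integral over $B_0$. Hence $c\in B_0^*$, and the induction hypothesis applies to $B_0$.
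\end{proof}

\section{A reduction}\label{3}

We deduce Theorem \ref{th:1.2} from Theorem \ref{th:1.1} and the following unconditional result.

\begin{proposition}\label{pr:3.1}
Let $A$ be integrally closed.
\\[0.1cm]
(i) Given $p_1,p_2\in K[T]$, not both constant, one can decide whether there is $t\in K$ with $p_1(t),p_2(t)\in A$.
\\[0.1cm]
(ii) Given $p_1,p_2\in K[T,T^{-1}]$, at least one having a pole at $0$ and at least one having a pole at $\infty$, one can decide whether there is $t\in K^*$ with $p_1(t),p_2(t)\in A$. The same holds with the additional condition $t\sigma (t)=\gamma$, where $\gamma\in K^*$ and an automorphism $\sigma$ of $K$ are given.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:1.2}]
We may assume that $f$ is irreducible over $K$. The singular points of $f=0$ are finite in number, and we can test which of them lie in $A^2$. If $f$ is not absolutely irreducible, then every zero in $K^2$ lies on two conjugate components and so is singular. If $f$ is hyperbolic, we apply Theorem \ref{th:1.1}. In the remaining cases, the smooth model $C$ has genus $0$ and one or two points at infinity. Each non-singular zero of $f$ in $K^2$ comes from a point of $C(K)$.

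A single point at infinity is $K$-rational. So $K(C)=K(T)$ for a function $T$ with its pole there. Then $x,y$ are polynomials in $T$, and we apply Proposition \ref{pr:3.1} (i).

Two points at infinity $P_1,P_2$ have a field of definition $K'$ with $[K':K]\leq 2$. Choose $T\in K'(C)$ with divisor $P_1-P_2$. Then $x=p_1(T)$, $y=p_2(T)$, where $p_1,p_2\in K'[T,T^{-1}]$ are as in part (ii). If $K'=K$, we are done.

Otherwise, let $\sigma$ be the non-trivial automorphism of $K'/K$. It interchanges $P_1$ and $P_2$, so $T\sigma (T)$ is a constant $\gamma\in K^*$. The point with coordinate $t\in K'^*$ is $K$-rational if and only if $t\sigma (t)=\gamma$. The integral closure $A'$ of $A$ in $K'$ satisfies $A'\cap K=A$. So we may apply part (ii) to $A'$.
\end{proof}

Theorem \ref{th:1.1} is proved in Sections \ref{4} and \ref{5}, and Proposition \ref{pr:3.1} in Section \ref{6}.

\section{Bounding the degree}\label{4}

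Let $\kv$ be the algebraic closure of a finitely generated field of characteristic $0$. Let $M$ be a function field in one variable over $\kv$, of genus $g_M$. The height $H_M(x)$ of $x\in M$ is the number of its poles, counted with multiplicity. For a finite set $S$ of places of $M$, we denote by $O_S$ the ring of functions without poles outside $S$.

\begin{lemma}\label{le:4.1}
Given $M$, $S$ and a hyperbolic $f\in M[X,Y]$, one can compute an upper bound for $H_M(x)$ and $H_M(y)$, valid for all $x,y\in O_S$ with $f(x,y)=0$.
\end{lemma}

\begin{proof}
We may replace $M$ by a finite extension, enlarge $S$, and disregard the singular points. Let $C$ be the smooth model, and assume its points at infinity to be $M$-rational. Each solution gives a point $P\in C(M)$.

We make two remarks about a non-constant function $w\in M(C)$. First, a bound for $H_M(w(P))$ gives bounds for $H_M(x)$ and $H_M(y)$, through the irreducible polynomial relations of $w$ with the two coordinate functions. Second, if $w$ has poles only at infinity, then it is integral over $M[X,Y]/(f)$. After enlarging $S$, we then have $w(P)\in O_S$ for all solutions.

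In genus $0$, choose $w$ of degree $1$ taking the values $0,1,\infty$ at three points at infinity. By the second remark we may assume that $w(P)$ and $1-w(P)$ are $S$-units. Mason's inequality \cite{Mas83} gives $H_M(w(P))\leq\max (0,|S|+2g_M-2)$.

In genus $1$, choose Weierstrass coordinates $w,w'$ with their pole at a point at infinity. Then $(w(P),w'(P))$ is an $S$-integral solution of an equation $w'^2=(w-e_1)(w-e_2)(w-e_3)$ with distinct $e_i\in O_S$. Mason \cite{Mas83} bounds $H_M(w(P))$ explicitly in terms of $g_M$, $|S|$ and the heights of the $e_i$.

In genus at least $2$ we use an inequality between Chern numbers, an idea that goes back to Parshin. Extend $M$ so that $g_M\geq 2$. Compute a smooth projective surface $\XX$ over $\kv$, fibred over the curve with function field $M$ and with generic fibre $C$, on which the two coordinate functions define morphisms to $\Pp^1$. Let $H$ be the sum of one fibre of each of these two morphisms. The point $P$ defines a section $\Sigma\subset\XX$. This is a smooth curve of genus $g_M$, and $H\cdot\Sigma =H_M(x)+H_M(y)$.

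Both the base and the fibre have genus at least $2$, so $\XX$ is of general type. The logarithmic Miyaoka--Yau inequality (Sakai \cite{Sak80}, Miyaoka \cite{Miy84}) states that a smooth curve $\Sigma$ on such a surface satisfies
\[
(K_{\XX}+\Sigma )^2\leq 3\big( e(\XX )-e(\Sigma )\big),
\]
where $e$ denotes the Euler number. By adjunction, $(K_{\XX}+\Sigma )\cdot\Sigma =-e(\Sigma )=2g_M-2$. Hence
\begin{equation}\label{4.1}
K_{\XX}\cdot\Sigma\leq 3e(\XX )-K_{\XX}^2+4(g_M-1).
\end{equation}
Since $K_{\XX}$ is big, a search produces an integer $N>0$ and an effective divisor $E$ linearly equivalent to $NK_{\XX}-H$. Either $\Sigma$ is one of the finitely many components of $E$, whose intersection numbers with $H$ we can compute, or $H\cdot\Sigma\leq NK_{\XX}\cdot\Sigma$. In the latter case \eqref{4.1} gives the required bound.
\end{proof}

Now assume that $K$ has transcendence degree $q\geq 1$, and let $z_1\kdots z_q\in A$ be a transcendence basis. Put $A_0:=\Zz [z_1\kdots z_q]$, let $K_0$ be its quotient field, and let $D:=[K:K_0]$. By \cite[Section 3]{EG13}, one can compute a non-zero $\delta\in A_0$ and an element $\omega\in A$, integral over $A_0$, with
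\[
K=K_0(\omega ),\qquad A\subseteq B:=A_0[\omega ,\delta^{-1}].
\]
Let $d_1\geq 1$ bound the degrees of $\delta$ and of the coefficients of the minimal polynomial of $\omega$. Write $\alpha\in K$ as $Q^{-1}\sum_{j<D}P_j\omega^j$ with coprime $Q,P_0\kdots P_{D-1}\in A_0$, and let $\Deg\alpha$ be the largest of their degrees.

Let $\kv_i$ be the algebraic closure of $\Qq (z_j:\, j\not= i)$, and $M_i$ the field generated over $\kv_i(z_i)$ by the conjugates of $\omega$. Denote by $\alpha^{(1)}\kdots\alpha^{(D)}$ the conjugates of $\alpha$ over $K_0$. By \cite[Lemma 4.4]{EG13},
\begin{equation}\label{4.2}
\Deg\alpha\leq qDd_1+\sum_{i=1}^q\sum_{j=1}^DH_{M_i}(\alpha^{(j)}).
\end{equation}

\begin{lemma}\label{le:4.2}
Given $A$ and a hyperbolic $f\in A[X,Y]$, one can compute a finite dimensional $\Qq$-vector space $\VV\subset B\otimes\Qq$ such that all solutions of \eqref{1.1} lie in $\VV^2$.
\end{lemma}

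\begin{proof}
Let $S_i$ consist of the poles of $z_i$ and the zeros of $\delta$ in $M_i$. If $(x,y)$ solves \eqref{1.1}, then $(x^{(j)},y^{(j)})$ is an $S_i$-integral zero of the $j$-th conjugate of $f$. So Lemma \ref{le:4.1} and \eqref{4.2} give a computable integer $E$ with $\Deg x,\,\Deg y\leq E$.

The denominator $Q$ of $x$ divides a power of $\delta$ and has degree at most $E$. Hence it divides $\delta^E$ in $\Qq [z_1\kdots z_q]$, and the same holds for $y$. We take for $\VV$ the space of all $\delta^{-E}\sum_{j<D}R_j\omega^j$, where $R_j\in\Qq [z_1\kdots z_q]$ has degree at most $E(1+d_1)$.
\end{proof}

\section{Specializations}\label{5}

\begin{proof}[Proof of Theorem \ref{th:1.1}]
If $K$ is a number field, then $A$ lies in a computable ring of $S$-integers. We apply S$(g)$ and keep the solutions that lie in $A^2$. So assume $q\geq 1$, and keep the notation of Section \ref{4}.

Call a homomorphism $\varphi :B\otimes\Qq\to\OQq$ \emph{good} if the image $f^{\varphi}$ of $f$ is absolutely irreducible and has the same genus and the same number of points at infinity as $f$. The homomorphisms can be enumerated, and we can test whether a given one is good.

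There is a non-zero $\beta\in B$ such that every $\varphi$ with $\varphi (\beta )\not= 0$ is good. Indeed, for suitable $\beta$ these $\varphi$ preserve absolute irreducibility, by the Bertini--Noether theorem. Moreover, the smooth model of $f=0$ extends to a smooth projective family over $B[\beta^{-1}]$, with \'etale divisor at infinity, such that the map from the complement of this divisor to the plane curve is finite and birational on each fibre. We do not need to know $\beta$.

For every non-zero $\alpha\in\VV$, the Nullstellensatz gives $\varphi$ with $\varphi (\alpha\beta )\not= 0$. As $\VV$ has finite dimension, there are good $\varphi_1\kdots\varphi_m$ such that the $\Qq$-linear map
\[
\Phi =(\varphi_1\kdots\varphi_m):\ \VV\to\OQq^{\,m}
\]
is injective. We find such a tuple by enumeration and linear algebra.

Each ring $\varphi_i(A)$ lies in a computable ring of $S$-integers. By S$(g)$, applied to $f^{\varphi_i}$, we obtain a finite set containing $\varphi_i(x)$ and $\varphi_i(y)$ for all solutions $(x,y)$ of \eqref{1.1}. This leaves finitely many possibilities for $\Phi (x)$ and $\Phi (y)$. We compute their preimages in $\VV$, and check which pairs of preimages lie in $A^2$ and satisfy \eqref{1.1}.
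\end{proof}

\section{Proof of Proposition \ref{pr:3.1}}\label{6}

Let $A$ be integrally closed, and let $v\in M_A$ have uniformizer $\pi$. By a \emph{ball} we mean a set $a+\pi^lO_v$ with $a\in K$, $l\in\Zz$. Two balls are either disjoint or nested.

\begin{lemma}\label{le:6.1}
Given a ball $\mathcal{B}$ and $p\in K[T]$, one can express $\{ t\in\mathcal{B}:\, v(p(t))\geq 0\}$ as a finite, possibly empty, union of balls.
\end{lemma}

\begin{proof}
After a linear substitution we have $\mathcal{B}=O_v$. Let $j\geq 0$ be minimal with $\pi^jp\in O_v[T]$. If $j=0$, the set is all of $O_v$. If $j>0$, the reduction of $\pi^jp$ is a non-zero polynomial over the residue field, and $t$ must reduce to one of its finitely many roots. Let $a\in O_v$ lift such a root. Then all coefficients of $\pi^jp(a+\pi T)$ are divisible by $\pi$. We conclude by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:3.1}]
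By \eqref{2.1}, we have to satisfy
\begin{equation}\label{6.1}
v(p_1(t))\geq 0,\quad v(p_2(t))\geq 0
\end{equation}
for all $v\in M_A$. Let $S$ be the finite set of $v$ at which some non-zero coefficient of $p_1$ or $p_2$ is not a unit.

(i) For $v\not\in S$, condition \eqref{6.1} means $v(t)\geq 0$. For $v\in S$ it implies a computable lower bound for $v(t)$, so by Lemma \ref{le:6.1} it defines a finite union of balls. Thus it suffices to decide finitely many systems
\[
v(t-a_v)\geq l_v\ \ (v\in S),\qquad v(t)\geq 0\ \ (v\not\in S).
\]
Multiplying $t$ by a suitable non-zero element of $A$ and enlarging $S$, we may assume that $a_v\in A$ and $l_v\geq 0$ for all $v\in S$. The system now asks for $t\in A$ such that $t-a_v$ lies in the ideal $\{\alpha\in A:\, v(\alpha )\geq l_v\}$ for $v\in S$. This is a system of linear equations over $A$, so it can be decided.

(ii) For $v\not\in S$, condition \eqref{6.1} means $v(t)=0$. For $v\in S$ it leaves finitely many computable values $j$ for $v(t)$. When $v(t)=j$, we may replace $p_i$ in \eqref{6.1} by the polynomial $(T/\pi^j)^Np_i$, with $N$ large. So by Lemma \ref{le:6.1}, the condition at $v$ defines a finite union of cosets $aU_v^{(l)}$, where
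\[
U_v^{(0)}:=O_v^*,\qquad U_v^{(l)}:=1+\pi^lO_v\ \ (l\geq 1).
\]

Choose a non-zero $\delta\in A$ with $v(\delta )>0$ for $v\in S$. Every solution $t$ is a unit of $A[\delta^{-1}]$. By Lemma \ref{le:2.3} we may therefore write $t=\gamma_1^{e_1}\cdots\gamma_m^{e_m}$, with known $\gamma_i\in K^*$ and unknown $e_i\in\Zz$. Add to $S$ the valuations at which some $\gamma_i$ is not a unit. Then the conditions outside $S$ hold automatically. We are left with finitely many systems
\[
t\in a_vU_v^{(l_v)}\ \ (v\in S),
\]
possibly together with $t\sigma (t)=\gamma$.

We impose these conditions one at a time. For each $v$ we proceed in steps: first $v(t/a_v)=0$, then $t/a_v\in U_v^{(1)}$, then $t/a_v\in U_v^{(2)}$, and so on up to $l_v$. Suppose that the vectors $(e_1\kdots e_m)$ satisfying the conditions imposed so far form a known coset in $\Zz^m$. In terms of integer coordinates $n_i$ on this coset, and in additive notation, the next step is an equation $\xi_0+\sum_in_i\xi_i=0$ with known $\xi_i$ in one of the groups
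\[
\Zz ,\qquad U_v^{(0)}/U_v^{(1)},\qquad U_v^{(l)}/U_v^{(l+1)}\ \ (l\geq 1),\qquad K^*.
\]
The second and third of these are the multiplicative and the additive group of the residue field. By Lemma \ref{le:2.1} we can compute the set of solutions of this equation, which is empty or again a coset. After finitely many steps we know whether the system is solvable.
\end{proof}

\section{Proofs of Theorems \ref{th:1.3} and \ref{th:1.6}}\label{7}

\begin{lemma}\label{le:7.1}
Let $R=\Zz$ or $R=\Ff_2[t]$. There are quadratic forms $Q_j=\sum_{a<b}q_{jab}Y_aY_b$ $(j=1\kdots m)$ over $R$, in variables $Y_1\kdots Y_r$, such that the set $\EE$ of $k\in R$ for which
\begin{equation}\label{7.1}
\big( Q_1(\yv )\kdots Q_m(\yv )\big) =(1,k,0\kdots 0)\ \ \mbox{in }\yv\in R^r
\end{equation}
is solvable contains $0$ and $1$ and is not recursive.
\end{lemma}

\begin{proof}
Take a recursively enumerable, non-recursive set $\EE\subset R$ containing $0$ and $1$. It is Diophantine over $R$. For $\Zz$ this is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93}, and for $\Ff_2[t]$ it is due to Demeyer \cite{Dem07}. By introducing unknowns for products, we obtain a system of equations of degree at most $2$ in $u_1\kdots u_l$ such that $\EE$ is the set of values of $u_1$ on its solutions.

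Homogenize these equations to degree $2$ with a new unknown $u_0$. Take a second set of unknowns $u_0'\kdots u_l'$, and replace each monomial $u_au_b$ $(a\leq b)$ by $u_au_b'$. Place in front of the resulting system the equations
\[
u_0u_0'=1,\qquad u_1u_0'=k,\qquad u_0u_a'-u_au_0'=0\ \ (a=1\kdots l).
\]
These force $u_0=u_0'=\pm 1$ and $u_a'=u_a$. So in any solution, the $u_a/u_0$ solve the original system with $u_1/u_0=k$. The converse is clear.
\end{proof}

We use the same notation in both proofs. Put $\widetilde{R}:=\Zz$ if $R=\Zz$, and $\widetilde{R}:=\Zz [t]$ if $R=\Ff_2[t]$. In the second case we lift elements of $R$, and the forms $Q_j$, to $\widetilde{R}$ without changing their names. Let $s$ be a variable, and put
\[
\rho :=2^{r+2},\qquad n_a:=\rho +2^a\ \ (a=1\kdots r),\qquad N:=3\rho .
\]
The $n_a$ lie strictly between $\rho$ and $2\rho$. The sums $n_a+n_b$ $(a\leq b)$ are distinct and lie strictly between $2\rho$ and $N$. Define
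\[
V:=\bigoplus_a\widetilde{R}s^{n_a},\qquad U:=\bigoplus_{a\leq b}\widetilde{R}s^{n_a+n_b},\qquad v_{\yv}:=\sum_ay_as^{n_a}\ \ (\yv\in\widetilde{R}^r).
\]
Let $\lambda_j:U\to\widetilde{R}$ be the linear map sending $s^{n_a+n_b}$ to $q_{jab}$ if $a<b$, and to $0$ if $a=b$. Then $\lambda_j(v_{\yv}^2)=2Q_j(\yv )$.

Fix solutions $\yv_0,\yv_1$ of \eqref{7.1} for $k=0,1$, and put $b_k:=(1-k)v_{\yv_0}^2+kv_{\yv_1}^2\in U$. Then
\begin{equation}\label{7.2}
\lambda_j(v_{\yv}^2-b_k)=2\Big( Q_j(\yv )-(1-k)Q_j(\yv_0)-kQ_j(\yv_1)\Big).
\end{equation}
The expression in the large parentheses vanishes in $R$ for all $j$ if and only if $\yv$ gives a solution of \eqref{7.1}.

\begin{proof}[Proof of Theorem \ref{th:1.3}]
Take $R=\Ff_2[t]$ and $B:=\Zz [s,t]$. Put
\[
U_0:=\{ u\in U:\ \lambda_j(u)\in 4\Zz [t]\mbox{ for all }j\},\qquad A:=\Zz [t]\oplus 2V\oplus U_0\oplus s^NB.
\]
Each summand of $A$ is a $\Zz [t]$-module. A product of two elements of $2V$ lies in $4U\subseteq U_0$, and a product of an element of $U$ with one of $V+U$ lies in $s^NB$. So $A$ is a ring. As $B$ is a finite $A$-module, $A$ is finitely generated by the Artin--Tate lemma.

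The element $4b_k$ lies in $A$ and is computable from $k$. We claim that $x^2-4y=4b_k$ is solvable in $A$ if and only if $k\in\EE$.

Let $(x,y)$ be a solution. Since $2$ is a prime element of $B$, we have $x=2\xi$ with $\xi\in B$. The condition $x\in A$ means that
\[
\xi\equiv \xi_0+v_{\yv}+u\pmod{s^NB}
\]
with $\xi_0\in\Zz [t]$, $\yv\in\Zz [t]^r$, $u\in U$ and $2u\in U_0$. Then
\[
y=\xi^2-b_k\equiv \xi_0^2+2\xi_0v_{\yv}+2\xi_0u+(v_{\yv}^2-b_k)\pmod{s^NB}.
\]
The first three terms on the right lie in $A$, so $v_{\yv}^2-b_k\in A\cap U=U_0$. By \eqref{7.2}, the reduction of $\yv$ modulo $2$ solves \eqref{7.1}.

Conversely, if $\yv$ lifts a solution of \eqref{7.1}, then $x=2v_{\yv}$ and $y=v_{\yv}^2-b_k$ lie in $A$ and satisfy the equation. This proves the claim, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1.6}]
Apply Lemma \ref{le:7.1} over $\Zz$, and let $U_0\subseteq U$ now be the common kernel of the $\lambda_j$. Let $w_1\kdots w_l$ consist of the monomials $s^{n_a}$ followed by a basis of $U_0$. Put
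\[
h_i:=1+w_i+p_is^N,\qquad h:=h_1\cdots h_l,
\]
where $p_i$ is a prime exceeding the sum of the absolute values of the coefficients of $1+w_i$.

All complex zeros of $h_i$ lie in the open unit disc, and $h_i(0)=1$. So $h_i$ has no non-constant factor in $\Zz [s]$ with leading coefficient $\pm 1$, and is therefore irreducible. It follows that $A^*$ is generated by $-1$ and the $h_i$.

In $A/s^NA=\Zz [s]/(s^N)$, the images of the units are thus precisely the elements
\[
\pm\Big( 1+v_{\yv}+\sum_a\binom{y_a}{2}s^{2n_a}+\sum_{a<b}y_ay_bs^{n_a+n_b}+u\Big)\qquad (\yv\in\Zz^r,\ u\in U_0).
\]
If two of these have sum $2+b_k$, then both signs are positive and their vectors $\yv$ are opposite. The sums of such pairs are exactly the elements $2+v_{\yv}^2+u$ with $u\in U_0$. By \eqref{7.2}, the congruence $\ve +\eta\equiv 2+b_k$ is solvable if and only if $k\in\EE$.

The units of $A[Z]/(Z^2,s^NZ)$ are the elements whose constant term lies in $A^*$. So over this ring, the unit equation $Z\ve +Z\eta =(2+b_k)Z$ is solvable if and only if the congruence is.
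\end{proof}

\section{Proof of Theorem \ref{th:1.4}}\label{8}

We first represent $\EE$ by a system with only finitely many solutions. For an integer $b\geq 3$ put $g_b:=X^2-bX+1$, and define $G_b(j)$ for $j\in\Zz$ by
\[
G_b(0)=0,\quad G_b(1)=1,\quad G_b(j+1)=bG_b(j)-G_b(j-1).
\]
The element $X$ is a unit modulo $g_b$, and by induction,
\begin{align}
\label{8.1}
&X^j\equiv G_b(j)X-G_b(j-1)\pmod{g_b}&&(j\in\Zz ),\\
\label{8.2}
&(b-1)^j\leq G_b(j+1)\leq b^j,\quad G_b(j)\equiv j\pmod{b-2}&&(j\geq 0).
\end{align}
The integer solutions of $x^2-bxx'+x'^2=1$ with $0\leq x'<x$ are the pairs $(x,x')=(G_b(j+1),G_b(j))$ with $j\geq 0$; see \cite[Section 2.1]{Mat93}.

\begin{lemma}\label{le:8.1}
There are $r\geq 4$ and $P\in\Zz [W,Y_1\kdots Y_r]$ such that for every integer $k\geq 0$, the system
\begin{equation}\label{8.3}
P(k,y_1\kdots y_r)=0,\quad y_3=G_3(y_1),\quad y_4=G_4(y_2)
\end{equation}
has only finitely many solutions in $\Zz^r$, and has one if and only if $k\in\EE$.
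\end{lemma}

\begin{proof}
By Matiyasevich \cite{Mat74}, there is a polynomial $P_0$ over $\Zz$ such that the equation $P_0(k,x_1\kdots x_l)=w+4^w$ has exactly one solution in non-negative integers $x_1\kdots x_l,w$ if $k\in\EE$, and none otherwise. So we have to express the relation $z=2^w$, for which we use a standard argument with Pell equations.

For $w\geq 0$, put $b:=G_3(w+6)$ and $b':=G_4(w(w+5)+1)$. By \eqref{8.2},
\[
2^{w+5}\leq b\leq 3^{w+5},\qquad 3^{w(w+5)}\leq b'\leq 4^{w(w+5)}.
\]
Consider the following conditions on integers $x,x',z$:
\begin{gather*}
x^2-bxx'+x'^2=1,\qquad 0\leq x'<x\leq b',\qquad x'\equiv w\pmod{b-2},\\
2z\equiv 2x-x'\pmod{2b-5},\qquad 0\leq z<2b-5.
\end{gather*}
The first line holds for $(x,x')=(G_b(w+1),G_b(w))$, because $b^w\leq b'$. Any other solution of it would have index $j\geq b-2>w(w+5)$, and so $x>4^{w(w+5)}\geq b'$, which is excluded. Substituting $X=2$ in \eqref{8.1}, we get $2x-x'\equiv 2^{w+1}\pmod{2b-5}$. Hence the second line holds exactly for $z=2^w$.

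Now replace $4^w$ by $z^2$, add the above conditions, and put
\[
y_1=w+6,\quad y_2=w(w+5)+1,\quad y_3=b,\quad y_4=b'.
\]
Express each congruence by means of an unknown quotient, and each inequality, including the non-negativity of the unknowns, by a sum of four squares. The number of solutions remains finite. Let $P$ be the sum of the squares of the resulting polynomials.
\end{proof}

We need Hilbert's irreducibility theorem in the following form \cite[Chapter 9]{Lang83}. Suppose we are given finitely many polynomials in $T$ and $X$, of positive degree in $X$, each irreducible over some finitely generated field of characteristic $0$. Then for infinitely many rational integers $T$, all of them remain irreducible over their respective fields. We apply this only to polynomials $a(X)+Tb(X)$ with $a,b$ non-zero and coprime, which are irreducible.

Let $z_1\kdots z_q\in A$ be a transcendence basis of $K$, and put $\kv :=\Qq (z_1\kdots z_{q-1})$. We regard $K$ as a function field in one variable over $\kv$. All places are taken to be trivial on $\kv$, and $\kv (v)$ denotes the residue field of a place $v$. Let $S$ be the finite, non-empty set of places of $K$ at which some element of $A$ has a pole. Fix $v_0\in S$.

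\begin{lemma}\label{le:8.2}
There is $\tau_0\in A$ with $v_0(\tau_0)<0$ and $v(\tau_0)=0$ for $v\in S\setminus\{ v_0\}$.
\end{lemma}

\begin{proof}
The integral closure of $\kv [A]$ is the ring $O_S$ of functions without poles outside $S$. It is finite over $\kv [A]$, so $\kv [A]$ contains a non-zero ideal of $O_S$. By the Riemann--Roch theorem, this ideal contains a non-constant function whose only pole is $v_0$. Add an integer so that the function vanishes at no place of $S$. Then multiply it by a non-zero element of $\Zz [z_1\kdots z_{q-1}]$ to bring it into $A$.
\end{proof}

Put $\nu :=-v_0(\tau_0)$. Choose integers $d\geq 2\max (\deg P,\nu )$ and $m\geq 2\max (r,d)$, and define
\[
P^*:=P^2+\sum_{i=1}^r(Y_{r+i}-Y_i^{\nu})^2+\sum_{i=2r+1}^mY_i^2 .
\]
If a rational number $y$ is not an integer, then $y^{\nu}$ has denominator at least $2^{\nu}>\nu$. Hence all zeros of $P^*(k,\cdot )$ in $(\nu^{-1}\Zz )^m$ are integral, and they correspond bijectively to the zeros of $P(k,\cdot )$ in $\Zz^r$.

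We now choose the polynomials that will give the units. Put
\[
g:=g_3g_4,\qquad \ell :=4d+1,\qquad s_i:=\ell^{m+2}+\ell^{i+1}\ \ (i=0\kdots m).
\]
Since $g_3-g_4=X$ and $g_3(0)=g_4(0)=1$, the ideals $(X)$, $(g_3)$, $(g_4)$ of $\Zz [X]$ are pairwise comaximal.

\begin{lemma}\label{le:8.3}
There are polynomials $h_i=1+X^{s_i}\psi_i$ $(i=0\kdots m)$, with $\psi_i\in\Zz [X]$ of degree $4$, such that:
\\[0.1cm]
(i) $h_i$ is irreducible over $\kv (v_0)$;
\\[0.1cm]
(ii) $c_i:=\psi_i(0)$ is non-zero, and $c_0$ is even;
\\[0.1cm]
(iii) $h_1\equiv X\pmod{g_3}$, $h_2\equiv X\pmod{g_4}$, and $h_i\equiv 1\pmod{g_b}$ for all other pairs $(i,b)$ with $b\in\{ 3,4\}$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, there are $\rho_i\in\Zz [X]$ of degree at most $3$, with $\rho_0=0$, such that the polynomials $1+X^{s_i}\rho_i$ satisfy (iii). Each of these is coprime to $X^{s_i}g$. By Hilbert's theorem we can take $\psi_i=\rho_i+2T_ig$ for suitable large integers $T_i$.
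\end{proof}

The $h_i$ have distinct degrees, so they are pairwise coprime. Put $h:=h_0\cdots h_m$ and $n:=1+\deg h$. Consider the ring
\[
\Lambda :=\Zz [X]/(X^{n-4}g)\cong\Zz [X]/(X^{n-4})\times\Zz [X]/(g_3)\times\Zz [X]/(g_4),
\]
in which all $h_i$ are units. The dual of the $\Zz$-module $\Lambda$ has a basis consisting of the following $n$ linear forms:
\begin{itemize}
\item the coefficient $\kappa_j$ of $X^j$ in the first component, for $0\leq j<n-4$;
\item the two coefficients of the remainder modulo $g_b$, for $b=3,4$.
\end{itemize}
Let $\lambda_b$ be the coefficient of $X$ in the remainder modulo $g_b$. We apply the $\kappa_j$ also to power series. For $\yv =(y_0\kdots y_m)\in\Qq^{m+1}$, let $H_{\yv}:=\prod_ih_i^{y_i}\in\Qq [[X]]$, defined by the binomial series.

\begin{lemma}\label{le:8.4}
There are an integer $N_0>0$ and a $\Zz [W]$-linear combination $\phi_1$ of the $\kappa_j$, in which $\kappa_{2s_0}$ has coefficient $1$, such that for all $\yv\in\Qq^{m+1}$,
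\begin{equation}\label{8.4}
\phi_1(H_{\yv})=\tfrac{1}{2}c_0^2y_0^2+N_0P^*(W,y_1\kdots y_m).
\end{equation}
Further, $\kappa_{s_i}(H_{\yv})=c_iy_i$ for $i=0\kdots m$.
\end{lemma}

\begin{proof}
For a tuple $\jv =(j_0\kdots j_m)$ of non-negative integers, put $|\jv |:=\sum_ij_i$ and $s(\jv ):=\sum_ij_is_i$. Then
\[
H_{\yv}=\sum_{\jv'}X^{s(\jv')}\prod_{i=0}^m\binom{y_i}{j_i'}\psi_i^{j_i'}.
\]
Let $|\jv |\leq d$. Then $s(\jv )\leq ds_m<2ds_0<n-4$, and also $s(\jv )<(d+1)\ell^{m+2}$.

Suppose that the term with index $\jv'$ contributes to the coefficient of $X^{s(\jv )}$. Then $|\jv'|\leq d$, and $s(\jv )=s(\jv')+e$ with $0\leq e\leq 4d<\ell$. Comparing digits in base $\ell$, we find $\jv'=\jv$ and $e=0$. Hence
\[
\kappa_{s(\jv )}(H_{\yv})=\prod_{i=0}^mc_i^{j_i}\binom{y_i}{j_i}\qquad (|\jv |\leq d).
\]
This contains the last assertion.

The right-hand sides with $j_0=0$ form a $\Qq$-basis of the polynomials in $y_1\kdots y_m$ of degree at most $d$. So for some $N_0>0$, a $\Zz [W]$-linear combination of the corresponding $\kappa_{s(\jv )}$ takes the value $N_0P^*$ at $H_{\yv}$. To obtain $\phi_1$, we add $\kappa_{2s_0}+\frac{1}{2}c_0\kappa_{s_0}$, whose value is $\frac{1}{2}c_0^2y_0^2$.
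\end{proof}

Put
\[
\phi_2:=\kappa_{s_3}-c_3\lambda_3,\qquad \phi_3:=\kappa_{s_4}-c_4\lambda_4 .
\]
For $\yv\in\Zz^{m+1}$ we may regard $H_{\yv}$ as an element of $\Lambda$. By Lemmas \ref{le:8.3} (iii) and \ref{le:8.4}, and by \eqref{8.1}, we then have
\begin{equation}\label{8.5}
\phi_2(H_{\yv})=c_3\big( y_3-G_3(y_1)\big),\qquad \phi_3(H_{\yv})=c_4\big( y_4-G_4(y_2)\big).
\end{equation}

Next we construct the field $L$. Let $K_1$ be the compositum of $K$ and the normal closure of $\kv (v_0)$ over $\kv$. The polynomials $X^{n-4}g$ and $h$ are coprime. So by Hilbert's theorem there is a non-zero integer multiple $\tau$ of $\tau_0$ such that the monic polynomial
\[
\mathcal{F}:=X^{n-4}g(X)-\tau h(X)\in A[X]
\]
is irreducible over $K_1$, and has irreducible reduction at every $v\in S\setminus\{ v_0\}$. Let $\theta$ be a zero of $\mathcal{F}$, and put $L:=K(\theta )$. Then $[L:K]=n$, and
\begin{equation}\label{8.6}
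A[\theta ]/\tau A[\theta ]=(A/\tau A)\otimes\Lambda .
\end{equation}

\begin{lemma}\label{le:8.5}
(i) Each $h_i(\theta )$ is a unit of $A[\theta ]$ of norm $1$.
\\[0.1cm]
(ii) Every element of $L$ that is algebraic over $\kv$ lies in $K$.
\\[0.1cm]
(iii) If $u\in A[\theta ]$ has norm $1$, then $u^{\nu}=\zeta\prod_{i=0}^mh_i(\theta )^{e_i}$, where $e_i\in\Zz$ and $\zeta\in K^*$ is algebraic over $\kv$.
\end{lemma}

\begin{proof}
An element of $A[\theta ]$ of norm $1$ is a unit, since its characteristic polynomial lies in $A[X]$.

(i) The polynomials $\mathcal{F}$ and $X^{n-4}g$ are monic of the same degree and congruent modulo $h_i$. So they have the same resultant with $h_i$. This gives
\[
N_{L/K}(h_i(\theta ))=h_i(0)^{n-4}\prod_{g(\xi )=0}h_i(\xi )=1,
\]
by Lemma \ref{le:8.3} (iii) and because the two zeros of $g_b$ have product $1$.

(ii) The polynomial $-\mathcal{F}/\tau$ is integral at $v_0$, and its reduction is $h$, of degree $n-1$. By Hensel's lemma it factors over the completion into polynomials of degrees $\deg h_i$ with the irreducible reductions $h_i$, and one linear factor. So the places of $L$ above $v_0$ are unramified places $w_0\kdots w_m$, where $\theta$ reduces at $w_i$ to a zero of $h_i$, together with one place $w_{\infty}$ of local degree $1$.

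The residue field of $w_{\infty}$ is $\kv (v_0)$. Hence an element of $L$ that is algebraic over $\kv$ has a conjugate in $\kv (v_0)$, and so lies in $K_1$. As $\mathcal{F}$ is irreducible over $K_1$, we have $L\cap K_1=K$.

(iii) At $w_i$, the elements $\theta^{n-4}g(\theta )$ and $h_j(\theta )$ $(j\not= i)$ are units. From $\tau h(\theta )=\theta^{n-4}g(\theta )$ we get $w_i(h_i(\theta ))=\nu$. Put $e_i:=w_i(u)$ and
\[
\zeta :=u^{\nu}\prod_{i=0}^mh_i(\theta )^{-e_i}.
\]
This is a unit of $A[\theta ]$, so it has no zeros or poles outside the places above $S$. By construction it has none at $w_0\kdots w_m$. Since its norm is $1$, it has none at $w_{\infty}$ either. For the same reason it has none above any $v\in S\setminus\{ v_0\}$, because only one place of $L$ lies above such a $v$. So $\zeta$ is algebraic over $\kv$, and it lies in $K$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1.4}]
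In the basis of the dual of $\Lambda$ described above, replace first $\kappa_{2s_0}$ by $\phi_1$, and then $\kappa_{s_3},\kappa_{s_4}$ by $\phi_2,\phi_3$. These are elementary operations over $\Zz [W]$. So we obtain a basis $\phi_1\kdots\phi_n$ of the dual of the $\Zz [W]$-module $\Zz [W]\otimes\Lambda$. Represent the basis dual to it by polynomials $\beta_1\kdots\beta_n\in\Zz [W,X]$ of degree less than $n$ in $X$, and define
\[
\alpha_j:=\tau\beta_j(W,\theta )\ \ (j=1,2,3),\qquad \alpha_j:=\beta_j(W,\theta )\ \ (j=4\kdots n).
\]

Fix $k\geq 0$ and substitute $W=k$. The elements $\beta_j(k,\theta )$ form an $A$-basis of $A[\theta ]$, which proves (i). Moreover, the module $\mathcal{M}:=\sum_jA\alpha_j(k)$ consists of those elements of $A[\theta ]$ whose image in \eqref{8.6} is annihilated by $\phi_1,\phi_2,\phi_3$. The solutions of $F_k(\xv )=1$ correspond bijectively to the elements of $\mathcal{M}$ of norm $1$.

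Suppose that $k\in\EE$. Extend a solution of \eqref{8.3} to an integral zero $(y_1\kdots y_m)$ of $P^*(k,\cdot )$, and put $y_0:=0$. The element $\prod_ih_i(\theta )^{y_i}$ lies in $A[\theta ]$ and has norm $1$, by Lemma \ref{le:8.5} (i). It lies in $\mathcal{M}$ by \eqref{8.4} and \eqref{8.5}. So $F_k(\xv )=1$ is solvable.

Conversely, let $u\in\mathcal{M}$ have norm $1$. Write $u^{\nu}$ as in Lemma \ref{le:8.5} (iii), and put $y_i:=e_i/\nu$. Let $v$ be a zero of $\tau$, with valuation ring $O_v$. Then $v\not\in S$, so $A\subseteq O_v$. Reduction at $v$ gives a homomorphism $O_v[\theta ]\to\kv (v)\otimes\Lambda$. It maps $\zeta$ to a non-zero scalar, and $u$ to an element $\overline{u}$ annihilated by $\phi_1,\phi_2,\phi_3$.

In $\kv (v)[X]/(X^{n-4})$, an element with constant term $1$ has only one $\nu$-th root with constant term $1$. Hence the first component of $\overline{u}$ is a non-zero scalar multiple of the class of $H_{\yv}$. Since $\kv (v)$ has characteristic $0$, \eqref{8.4} gives the equality of rational numbers
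\[
\tfrac{1}{2}c_0^2y_0^2+N_0P^*(k,y_1\kdots y_m)=0 .
\]
Both terms are non-negative, so both vanish. By the choice of $P^*$, all $y_i$ are integers, they are determined by $y_1\kdots y_r$, and $P(k,y_1\kdots y_r)=0$.

The element $\zeta':=u\prod_ih_i(\theta )^{-y_i}$ satisfies $\zeta'^{\nu}=\zeta$, so it lies in $K$ by Lemma \ref{le:8.5} (ii). Taking norms, we get $\zeta'^n=1$. Thus $\overline{u}$ is a non-zero scalar multiple of $H_{\yv}$ in the whole ring $\kv (v)\otimes\Lambda$. Now \eqref{8.5} shows that $y_3=G_3(y_1)$ and $y_4=G_4(y_2)$.

So $(y_1\kdots y_r)$ solves \eqref{8.3}, and $k\in\EE$. This proves (iii). Finally, this solution of \eqref{8.3} determines $u$ up to an $n$-th root of unity. Hence (ii) follows from Lemma \ref{le:8.1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP11} P. Alvanos and D. Poulakis, Solving genus zero Diophantine equations over number fields, \emph{J. Symbolic Comput.} {\bf 46} (2011), 54--69.

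\bibitem{And02} G.W. Anderson, Abeliants and their application to an elementary construction of Jacobians, \emph{Adv. Math.} {\bf 172} (2002), 169--205.

\bibitem{Asc04} M. Aschenbrenner, Ideal membership in polynomial rings over the integers, \emph{J. Amer. Math. Soc.} {\bf 17} (2004), 407--441.

\bibitem{BC70} A. Baker and J. Coates, Integer points on curves of genus 1, \emph{Proc. Cambridge Philos. Soc.} {\bf 67} (1970), 595--602.

\bibitem{Ber15} A. B\'erczes, Effective results for unit points on curves over finitely generated domains, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 158} (2015), 331--353.

\bibitem{BEG14} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, Effective results for Diophantine equations over finitely generated domains, \emph{Acta Arith.} {\bf 163} (2014), 71--100.

\bibitem{Dem07} J. Demeyer, Recursively enumerable sets of polynomials over a finite field are Diophantine, \emph{Invent. Math.} {\bf 170} (2007), 655--670.

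\bibitem{Den78} J. Denef, The Diophantine problem for polynomial rings and fields of rational functions, \emph{Trans. Amer. Math. Soc.} {\bf 242} (1978), 391--399.

\bibitem{Dong25} R. Dong, Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups, \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2025.

\bibitem{EG13} J.-H. Evertse and K. Gy\H{o}ry, Effective results for unit equations over finitely generated integral domains, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 154} (2013), 351--380. Numbering as in arXiv:1107.5756.

\bibitem{EG16} J.-H. Evertse and K. Gy\H{o}ry, Effective results for discriminant equations over finitely generated domains, arXiv:1602.04730.

\bibitem{EG17} J.-H. Evertse and K. Gy\H{o}ry, \emph{Discriminant Equations in Diophantine Number Theory}, Cambridge University Press, 2017.

\bibitem{EG22} J.-H. Evertse and K. Gy\H{o}ry, \emph{Effective Results and Methods for Diophantine Equations over Finitely Generated Domains}, Cambridge University Press, 2022.

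\bibitem{GTZ88} P. Gianni, B. Trager and G. Zacharias, Gr\"obner bases and primary decomposition of polynomial ideals, \emph{J. Symbolic Comput.} {\bf 6} (1988), 149--167.

\bibitem{Gy79} K. Gy\H{o}ry, On the number of solutions of linear equations in units of an algebraic number field, \emph{Comment. Math. Helv.} {\bf 54} (1979), 583--600.

\bibitem{Gy83} K. Gy\H{o}ry, Bounds for the solutions of norm form, discriminant form and index form equations in finitely generated integral domains, \emph{Acta Math. Hungar.} {\bf 42} (1983), 45--80.

\bibitem{dJ98} T. de Jong, An algorithm for computing the integral closure, \emph{J. Symbolic Comput.} {\bf 26} (1998), 273--277.

\bibitem{KT79} S.V. Kotov and L.A. Trelina, $S$-ganze Punkte auf elliptischen Kurven, \emph{J. Reine Angew. Math.} {\bf 306} (1979), 28--41.

\bibitem{Lang60} S. Lang, Integral points on curves, \emph{Publ. Math. IH\'ES} {\bf 6} (1960), 27--43.

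\bibitem{Lang83} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{Mas83} R.C. Mason, The hyperelliptic equation over function fields, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 93} (1983), 219--230.

\bibitem{Mas88} D.W. Masser, Linear relations on algebraic groups, in: \emph{New Advances in Transcendence Theory}, Cambridge University Press, 1988, 248--262.

\bibitem{Mat74} Yu.V. Matiyasevich, Existence of noneffectivizable estimates in the theory of exponential Diophantine equations, \emph{Zap. Nauchn. Sem. LOMI} {\bf 40} (1974), 77--93; English translation in \emph{J. Soviet Math.} {\bf 8} (1977), 299--311.

\bibitem{Mat93} Yu.V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Mel26} J.B. Mello, On effective integral points in abelian varieties minus several ample divisors, arXiv:2612.40668.

\bibitem{Miy84} Y. Miyaoka, The maximal number of quotient singularities on surfaces with given numerical invariants, \emph{Math. Ann.} {\bf 268} (1984), 159--171.

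\bibitem{OAI26} OpenAI, preprint on Vojta's conjecture with truncated counting functions for points of bounded degree, 12 December 2026; cited after \cite{Mel26}.

\bibitem{Sak80} F. Sakai, Semi-stable curves on algebraic surfaces and logarithmic pluricanonical maps, \emph{Math. Ann.} {\bf 254} (1980), 89--120.

\bibitem{Sch72} W.M. Schmidt, Norm form equations, \emph{Ann. of Math.} {\bf 96} (1972), 526--551.

\bibitem{Sei74} A. Seidenberg, Constructions in algebra, \emph{Trans. Amer. Math. Soc.} {\bf 197} (1974), 273--313.

\bibitem{Sie29} C.L. Siegel, \"Uber einige Anwendungen diophantischer Approximationen, \emph{Abh. Preuss. Akad. Wiss., Phys.-Math. Kl.} (1929), no. 1.

\bibitem{Sur07} A. Surroca, Sur l'effectivit\'e du th\'eor\`eme de Siegel et la conjecture $abc$, \emph{J. Number Theory} {\bf 124} (2007), 267--290.

\end{thebibliography}

\end{document}
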